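\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Elliptic equations with Hardy potential without a sign condition]{Sharp thresholds and classification results for nonlinear elliptic equations in $\R^N\setminus\{0\}$ with Hardy potential, without a sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $q>1$, C\^{\i}rstea and F\u arc\u a\c seanu (J. Differential Equations 292:461--500, 2021) found all positive solutions of
$-\Delta u-\lambda|x|^{-2}u+|x|^\theta|u|^{q-1}u=0$ in $\R^N\setminus\{0\}$. They are radial, and they exist exactly when $\lambda>\lambda^*=\Theta(N-2-\Theta)$, where $\Theta=(\theta+2)/(q-1)$.

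We remove the sign condition. Let $\lambda_H=(N-2)^2/4$. We prove that no solution changes sign if and only if $\lambda\le\min\{\lambda_H,\lambda^*+N-1\}$, that all solutions are radial if and only if $\lambda\le\lambda^*+N-1$, and that all are foliated Schwarz symmetric if and only if $\lambda\le\min\{N^2/4,\lambda^*+2N\}$. We list every solution, with its behavior near zero and at infinity, when $\lambda\le\lambda^*+N-1$ and when $\lambda\le\min\{\lambda_H,\lambda^*+2N\}$. The second list contains two non-radial families. For all $\lambda\le\lambda_H$ we parametrize the solutions issuing at a power rate from any given angular profile. We also recover the classification of positive solutions under a much weaker one-sided hypothesis.

In addition, for $\Theta\ne(N-2)/2$ we show that an isolated singularity has a unique limit profile as soon as one of its limit profiles has a regular nodal set.
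\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The equation $-\Delta u+|u|^{q-1}u=0$ is the model for isolated singularities under absorption. For $N\ge3$, Brezis and V\'eron \cite{BV} showed that such singularities are removable if $q\ge N/(N-2)$. For smaller $q>1$, the positive singular solutions were classified by V\'eron \cite{V81} and by Friedman and V\'eron \cite{FV}. This paper concerns the equation
\begin{equation}\label{eq}
-\Delta u-\frac{\lambda}{|x|^2}u+|x|^\theta|u|^{q-1}u=0\quad\text{in }\R^N\setminus\{0\},
\end{equation}
where $N\ge2$, $q>1$ and $\lambda,\theta\in\R$. We write $x=r\sigma$ with $\sigma\in S:=\mathbb S^{N-1}$, and we set
\begin{gather*}
\Theta:=\frac{\theta+2}{q-1},\qquad \lambda_H:=\frac{(N-2)^2}{4},\qquad \lambda^*:=\Theta(N-2-\Theta),\\
a:=\Theta-\frac{N-2}{2},\qquad \ell:=\lambda-\lambda^*,\qquad L:=\max\{\ell,0\}^{\frac1{q-1}},\qquad U_0:=Lr^{-\Theta}.
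\end{gather*}
Thus $a^2-\ell=\lambda_H-\lambda$. The Kelvin transform $u\mapsto|x|^{2-N}u(x/|x|^2)$ leads to an equation of the same form, with the same $\lambda$ and $\lambda^*$ and with $a$ replaced by $-a$. Hence, in global statements, nothing is lost by taking $a\ge0$. For $\lambda\le\lambda_H$ and integers $k\geq 0$ we put
\[
p_k:=\frac{N-2}{2}+\sqrt{\lambda_H-\lambda+k(k+N-2)},\qquad p_-:=\frac{N-2}{2}-\sqrt{\lambda_H-\lambda}.
\]
We let $\Phi_\lambda^+:=r^{-p_0}$ if $\lambda<\lambda_H$, and $\Phi_\lambda^+:=r^{-p_0}\log(1/r)$ if $\lambda=\lambda_H$.

After the local results of C\^{\i}rstea \cite{C} and Wei and Du \cite{WD}, the positive solutions of \eqref{eq} were determined for $N\ge3$ by C\^{\i}rstea and F\u arc\u a\c seanu \cite{CF}. For $a\ge0$ their theorem reads as follows.
\begin{enumerate}
\item[(a)] If $\lambda\le\lambda^*$, there is no positive solution.
\item[(b)] If $\lambda>\lambda_H$, the only one is $U_0$.
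\item[(c)] If $\lambda^*<\lambda\le\lambda_H$, they are $U_0$ and radial functions $u_\gamma$, $\gamma>0$, with $u_\gamma/\Phi^+_\lambda\to\gamma$ at zero and $u_\gamma/U_0\to1$ at infinity.
\end{enumerate}
Bidaut-V\'eron and Chen \cite{BC} extended this theorem to the $p$-Laplacian, and radial solutions with a gradient factor in the absorption are studied in \cite{CF2}. All these works assume $u>0$.

Much less is known without this assumption. For $\lambda=\theta=0$, V\'eron showed that singularities are isotropic if $q\ge(N+1)/(N-1)$, and that non-radial separable solutions exist for smaller $q$; see \cite{V81,V84}. In the lower range, the general result is that $r^\Theta u(r\,\cdot)$ approaches a compact connected set of solutions of an equation on $S$; see \cite[Section 3.5]{V04}. For $N=2$, Chen, Matano and V\'eron \cite{CMV} proved that this set is a point, identified the weaker singularities of multipole type, and studied global solutions as connecting orbits. Guerch and V\'eron \cite{GV} obtained local asymptotics and isotropy results with a Hardy potential and $\theta=0$. For $N\ge3$ we know of no complete list of global solutions in any range where non-radial ones occur.

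Here we find exactly when the hypothesis $u>0$ can be dropped from \cite{CF}, and we describe the solutions that appear when it cannot.

\begin{definition}
A {\em solution} is a real-valued $C^1$ function satisfying the equation in the sense of distributions. The set of all solutions in $\R^N\setminus\{0\}$ is denoted by $\cS$. A function $u$ is {\em foliated Schwarz symmetric} if there is $e\in S$, called its axis, such that $u(r\sigma)\ge u(r\sigma')$ for all $r$ whenever $\sigma\cdot e\ge\sigma'\cdot e$.
\end{definition}

\subsection{Main results}
Our first theorem holds for all values of the parameters.

\begin{theorem}[Sharp thresholds]\label{T1}
Every $u\in\cS$ satisfies $|u|\le U_0$. Moreover:
\begin{enumerate}
\item[(1)] $\cS=\{0\}$ if and only if $\lambda\le\lambda^*$.
\item[(2)] No element of $\cS$ changes sign if and only if $\lambda\le\min\{\lambda_H,\lambda^*+N-1\}$.
\item[(3)] All elements of $\cS$ are radial if and only if $\lambda\le\lambda^*+N-1$.
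\item[(4)] All elements of $\cS$ are foliated Schwarz symmetric if and only if $\lambda\le\min\{N^2/4,\lambda^*+2N\}$.
\end{enumerate}
\end{theorem}

Parts (1) and (3) follow by adapting arguments of V\'eron. The main point is (4).

Let $g(s):=|s|^{q-1}s$. The function $r^{-\Theta}\omega(\sigma)$ belongs to $\cS$ precisely when
\begin{equation}\label{prof}
-\Delta_S\omega-\ell\omega+g(\omega)=0\quad\text{on }S.
\end{equation}
We call a solution of \eqref{prof} a {\em profile}, and we set $A_\omega:=-\Delta_S-\ell+g'(\omega)$. A profile is {\em non-degenerate} if $\ker A_\omega$ is the tangent space to its orbit under rotations. It is {\em regular} if $\omega^2+|\nabla\omega|^2>0$ on $S$.

If $\ell>N-1$, then for each $e\in S$ there is a unique profile $\omega_e$ that is positive where $\sigma\cdot e>0$ and odd under the reflection in $e^\perp$ (Lemma~\ref{exist}). We denote the first eigenvalue of $A_{\omega_e}$ by $\kappa_*$ and its positive normalized eigenfunction by $\phi_e$. For $\lambda\le\lambda_H$ we put $p_*:=(N-2)/2+\sqrt{a^2+\kappa_*}$. All limits below are uniform in $\sigma$.

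\begin{theorem}[Complete lists]\label{T2}
Let $a\ge0$.
\begin{enumerate}
\item[(1)] Let $\lambda^*<\lambda\le\lambda^*+N-1$. If $a>0$, then
\[
\cS=\{0,\pm U_0\}\cup\{\pm\mu^\Theta u_1(\mu\,\cdot):\ \mu>0\},
\]
where $u_1$ is radial and $u_1/U_0$ tends to $0$ at zero and to $1$ at infinity. The function $u_1$ is positive if $\lambda\le\lambda_H$, and otherwise changes sign infinitely often. If $a=0$, then $\cS$ consists of the functions $r^{-\Theta}y(\log r)$, where $y$ is a constant, periodic or heteroclinic solution of $y''+\ell y=g(y)$.
\item[(2)] Let $\lambda^*+N-1<\lambda\le\min\{\lambda_H,\lambda^*+2N\}$. Then $\cS$ is the disjoint union
\[
\cS=\{\pm U_0\}\cup\{u_{\gamma,b}:\ \gamma\in\R,\ b\in\R^N\}\cup\{W_{\gamma,e}:\ \gamma\in\R,\ e\in S\}.
\]
Here $u_{\gamma,b}$ is the unique solution such that
\[
r^{p_1}u(r\sigma)\to b\cdot\sigma\quad\text{and}\quad\frac{u(x)+u(-x)}{2\,\Phi_\lambda^+}\to\gamma\quad\text{as }r\to0,
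\]
and $W_{\gamma,e}$ is the unique solution such that
\[
u(r\sigma)=r^{-\Theta}\omega_e(\sigma)+r^{-p_*}\big(\gamma\,\phi_e(\sigma)+o(1)\big)\quad\text{as }r\to0.
\]
We have $u_{0,0}=0$ and $W_{0,e}=r^{-\Theta}\omega_e$. The limits of $r^\Theta u(r\,\cdot)$ for the other members of the two families are given in Table~\ref{tab}.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\caption{Limits of $r^\Theta u(r\,\cdot)$ in Theorem~\ref{T2}(2)}\label{tab}
\begin{tabular}{l|c|c}
\textbf{Solution}&\textbf{Near zero}&\textbf{At infinity}\\ \hline
$u_{\gamma,b}$ with $\gamma\ne0$&$0$&$L\operatorname{sgn}\gamma$\\ \hline
$u_{0,b}$ with $b\ne0$&$0$&$\omega_{b/|b|}$\\ \hline
$W_{\gamma,e}$ with $\gamma\ne0$&$\omega_e$&$L\operatorname{sgn}\gamma$\\ \hline
\end{tabular}
\end{table}

The second list comes from a result valid in the whole range of (c). Let $a>0$ and $\lambda^*<\lambda\le\lambda_H$. For a profile $\omega$, define
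\[
\cS(\omega):=\{u\in\cS:\ r^\Theta u(r\sigma)=\omega(\sigma)+O(r^\delta)\text{ as }r\to0,\text{ for some }\delta>0\}.
\]
Let $\kappa_0<\dots<\kappa_K$ be the negative eigenvalues of $A_\omega$ (there may be none), and let $\mathcal H_0,\dots,\mathcal H_K$ be their eigenspaces. Since $\kappa_j\ge-\ell\ge-a^2$, we can set
\[
\Phi_j(r):=r^{-\frac{N-2}{2}-\sqrt{a^2+\kappa_j}}\quad\text{if }\kappa_j>-a^2,\qquad \Phi_j(r):=r^{-\frac{N-2}2}\log(1/r)\quad\text{if }\kappa_j=-a^2.
\]
A {\em limit profile} of $u$ at zero is a limit in $C^2(S)$ of $r_n^\Theta u(r_n\,\cdot)$ with $r_n\to0$. Limit profiles at infinity are defined likewise.

\begin{theorem}[Structure for $\lambda\le\lambda_H$]\label{T3}
Let $a>0$ and $\lambda^*<\lambda\le\lambda_H$.
\begin{enumerate}
\item[(1)] For every profile $\omega$ there is a bijection $P=(Y_0,\dots,Y_K)\mapsto u^P$ from $\mathcal H_0\times\dots\times\mathcal H_K$ onto $\cS(\omega)$, with $u^0=r^{-\Theta}\omega$, such that
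\begin{equation}\label{par}
u^P-u^{P'}=\Phi_j(r)\big(Y_j-Y_j'+o(1)\big)\quad\text{as }r\to0
\end{equation}
whenever $Y_i=Y_i'$ for all $i>j$.
\item[(2)] Fix $Y_1,\dots,Y_K$ and let $Y_0=\gamma\phi$, where $0<\phi\in\mathcal H_0$. Then $u^P$ is strictly increasing in $\gamma$. For all $\gamma$ with at most one exception, $u^P/U_0$ tends to $1$ or to $-1$ at infinity.
\item[(3)] If $u\in\cS$ lies in no $\cS(\omega)$, then all its limit profiles at zero are sign-changing and degenerate. There is no such $u$ if $\lambda\le\lambda^*+2N$ or if $N=2$.
\end{enumerate}
\end{theorem}

In particular, the solutions with $u=o(U_0)$ near zero are parametrized by the spherical harmonics of all degrees $k$ with $\lambda^*+k(k+N-2)<\lambda$. The family $u_\gamma$ of \cite{CF} corresponds to $k=0$.

The next result, together with Theorem~\ref{T1}(1), contains (a)--(c) under weaker hypotheses. Its proof does not use \cite{CF}.

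\begin{theorem}[One-sided conditions]\label{T4}
Let $a\ge0$, $\lambda>\lambda^*$ and $u\in\cS\setminus\{0\}$.
\begin{enumerate}
\item[(1)] If $\lambda\le\lambda_H$ and $\liminf_{|x|\to0}|x|^{p_1}u(x)\ge0$, then $u$ or $-u$ belongs to $\{U_0\}\cup\{u_\gamma:\gamma>0\}$. If $\lambda>\lambda^*+N-1$, the bound $0$ cannot be replaced by any negative number.
\item[(2)] Let $\lambda>\lambda_H$. Suppose that $u>0$ near zero and, when $a=0$, also near infinity. Then $u=U_0$.
\end{enumerate}
\end{theorem}

These theorems rest on the following local result.

\begin{theorem}[Isolated singularities]\label{T5}
Let $a\ne0$, and let $u$ solve the equation in \eqref{eq} in a punctured ball centered at zero.
\begin{enumerate}
\item[(1)] If some limit profile of $u$ at zero is identically zero, non-degenerate or regular, then $r^\Theta u(r\,\cdot)$ converges to it in $C^2(S)$. This is always the case if $\lambda\le\lambda^*+2N$, if $N=2$, or if $u$ is axially symmetric.
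\item[(2)] If $a>0$ and $\lambda\le\lambda_H$, there is exactly one $\widetilde u\in\cS$ such that $u-\widetilde u=O(|x|^{-p_-})$ near zero.
\end{enumerate}
\end{theorem}

We work on the cylinder $\R\times S$ and regard solutions as connecting orbits, as in \cite{V81,CMV}. Convergence is proved by the method of Simon \cite{Si}. Since $g$ is in general not analytic at $0$, his gradient inequality does not apply directly. At a regular profile we restore analyticity by a change of variables that keeps the nodal set fixed. The classification then comes from the leading term, near zero, of the {\em difference} of two global solutions. The Hardy inequality prevents this difference from being small, so only finitely many modes can appear in it. The same argument applies to the difference between a solution and its reflection. There the relevant Hardy constant is that of a half-space, which explains the number $N^2/4$.

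\subsection{Application to the equation without potential}
If $\lambda=\theta=0$, then $\ell\le N-1$ means $q\ge(N+1)/(N-1)$, and $\ell\le2N$ means $q\ge(N+2)/N$. Also $p_-=0$. Theorems~\ref{T1}, \ref{T2} and \ref{T5} therefore carry V\'eron's classification into the anisotropic range.

\begin{corollary}
Let $(N+2)/N\le q<(N+1)/(N-1)$. The solutions of $-\Delta u+|u|^{q-1}u=0$ in $\R^N\setminus\{0\}$ are $\pm U_0$, $u_{\gamma,b}$ and $W_{\gamma,e}$. Near zero, every solution in a punctured ball differs from exactly one of them by a bounded function. The global solutions are all foliated Schwarz symmetric, and this fails for every $q\in(1,(N+2)/N)$.
\end{corollary}

{\bf Structure of the paper.} Section~\ref{s2} contains a priori estimates and other basic tools, and Section~\ref{s3} treats the profiles. Theorem~\ref{T5}(1) is proved in Section~\ref{s4}. Theorems~\ref{T3} and \ref{T5}(2) are proved in Section~\ref{s5}, Theorem~\ref{T4} in Section~\ref{s6}, and Theorems~\ref{T1} and \ref{T2} in Section~\ref{s7}. Section~\ref{s8} states what remains open.

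\section{Basic ingredients}\label{s2}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(S)$. With $t=\log r$ and $v(t,\sigma)=r^\Theta u(r\sigma)$, the equation becomes
\begin{equation}\label{cyl}
v_{tt}-2av_t+\Delta_Sv+\ell v=g(v).
\end{equation}
Solutions are of class $C^3$, because $g'$ is locally H\"older continuous. Those defined on $\R\times S$ are called {\em entire}. The Kelvin transform is the map $t\mapsto-t$. The difference $w=v_1-v_2$ of two solutions satisfies
\begin{equation}\label{diff}
w_{tt}-2aw_t+\Delta_Sw+\ell w=Vw,\qquad V:=\int_0^1g'(v_2+sw)\,ds\ge0,
\end{equation}
and $V>0$ wherever $w\ne0$. For $n\in S$, let $R_n$ be the reflection in $n^\perp$ and let $S_n:=\{\sigma\in S:\sigma\cdot n>0\}$.

\begin{lemma}[A priori estimates]\label{apr}
A solution of \eqref{cyl} on $(-\infty,T)\times S$ is bounded in $C^{2,\alpha}$ on $(-\infty,T-3]\times S$, by a constant independent of the solution. An entire solution satisfies $|v|\le L$, and $v\equiv L$ if $\inf v>0$.
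\end{lemma}

\begin{proof}
We use a Keller--Osserman barrier. For $t_0\le T-2$ and $|t-t_0|<1$, put $\bar v=C(1-(t-t_0)^2)^{-2/(q-1)}$. If $C>L$ is large, then $\bar v_{tt}-2a\bar v_t+\ell\bar v\le g(\bar v)$. Since $g(s)-\ell s$ increases on $[L,\infty)$, the function $v-\bar v$ has no positive maximum. Hence $v(t_0,\cdot)\le C$, and the same holds for $-v$. Elliptic estimates give the first claim.

Let $v$ be entire with $M=\sup v>0$. Some limit of translates of $v$ in $t$ attains the maximum $M$. Thus $g(M)\le\ell M$, that is, $M\le L$. The same applies to $-v$. If $M'=\inf v>0$, we find in the same way that $g(M')\ge\ell M'$, so $M'\ge L$.
\end{proof}

The next lemma is a form of V\'eron's isotropy argument.

\begin{lemma}\label{rad}
If $\ell\le N-1$, every entire solution is independent of $\sigma$.
\end{lemma}

\begin{proof}
Let $w=v-v\circ R_n$ and $X(t)=\|w(t)\|^2$. Since $w(t)$ has mean zero, \eqref{diff} gives
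\[
X''-2aX'\ge2(N-1-\ell)X+2\langle Vw,w\rangle\ge2\langle Vw,w\rangle .
\]
Passing to a limit of translates, we may assume that $\sup X$ is attained. At that time $\langle Vw,w\rangle=0$, so $\sup X=0$. This holds for every $n$.
\end{proof}

Define
\[
E(\phi):=\int_S\Big(\frac{|\nabla\phi|^2}2-\frac{\ell\phi^2}2+\frac{|\phi|^{q+1}}{q+1}\Big),\qquad E'(\phi):=-\Delta_S\phi-\ell\phi+g(\phi).
\]
Then \eqref{cyl} reads $v_{tt}-2av_t=E'(v)$, so that
\begin{equation}\label{H}
H(t):=\tfrac12\|v_t\|^2-E(v(t))\quad\text{satisfies}\quad H'=2a\|v_t\|^2.
\end{equation}
For a profile $\omega$ we have $|\omega|\le L$ and
\begin{equation}\label{Eom}
E(\omega)=-\frac{q-1}{2(q+1)}\int_S|\omega|^{q+1}.
\end{equation}

\begin{lemma}[Limit profiles]\label{lim}
Let $a\ne0$ and let $v$ solve \eqref{cyl} on $(-\infty,T)\times S$.
\begin{enumerate}
\item[(1)] The limit points of $v(t)$ in $C^2(S)$ as $t\to-\infty$ form a non-empty compact connected set of profiles, on which $E=-H(-\infty)$. If this set contains $0$, $L$ or $-L$, it is a single point. The same holds at $+\infty$ for solutions on $(T,\infty)\times S$.
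\item[(2)] Let $a>0$ and let $v$ be entire. If $v\to\pm L$ at $-\infty$, or if $v\to0$ at $+\infty$, then $v$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H$ is bounded near $-\infty$, the quantities
\[
h(t):=\int_{-\infty}^t\|v_t\|^2,\qquad d(t):=\big(h(t+1)-h(t-1)\big)^{1/2}
\]
are finite, and they tend to zero at $-\infty$. The function $v_t$ solves a linear equation with bounded coefficients. Its local $C^1$ estimate gives, for $t\le T-4$,
\begin{equation}\label{d}
\|v_t(t)\|_\infty+\|E'(v(t))\|_\infty\le Cd(t).
\end{equation}
With Lemma~\ref{apr}, this proves the first assertion. By \eqref{Eom}, among profiles $E$ is largest only at $0$ and smallest only at $\pm L$. This gives the rest of (1). It also shows that $H(+\infty)\le H(-\infty)$ in (2), whence $v_t\equiv0$.
\end{proof}

Part (1) of the next lemma is a known criterion; see Brock \cite{Br}.

\begin{lemma}\label{refl}
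\begin{enumerate}
\item[(1)] Let $v$ be continuous on $\R\times S$. Suppose that, for each $n$, the function $w_n=v-v\circ R_n$ is positive, negative or identically zero on $\R\times S_n$. Then $v$ is foliated Schwarz symmetric.
\item[(2)] Let $\ell\le2N$. Let $Y$ belong to $H^1_0(S_n)$, or to the space of $\phi\in H^1(S)$ with $\phi(-\sigma)=\phi(\sigma)$. If $-\Delta_SY-\ell Y+VY=0$, where $V$ is bounded and $V>0$ wherever $Y\ne0$, then $Y$ does not change sign.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b=\int_Sv(0,\sigma)\sigma\,d\sigma$, and write $b=|b|e$ with $e\in S$. Since $n\cdot b=\int_{S_n}w_n(0,\sigma)\,n\cdot\sigma\,d\sigma$, the sign of $w_n$ on $\R\times S_n$ is that of $n\cdot b$. If $\sigma\ne\sigma'$ and $\sigma\cdot e\ge\sigma'\cdot e$, take $n=(\sigma-\sigma')/|\sigma-\sigma'|$. Then $\sigma\in S_n$, $R_n\sigma=\sigma'$ and $n\cdot b\ge0$. Hence $v(t,\sigma)\ge v(t,\sigma')$.

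(2) On either space the second eigenvalue of $-\Delta_S$ is $2N$. If $Y$ changed sign, its positive and negative parts $Y^\pm$ would span a plane on which $\int|\nabla\phi|^2<\ell\int\phi^2$ for $\phi\ne0$. This contradicts $\ell\le2N$.
\end{proof}

\section{The equation on the sphere}\label{s3}

Let $Q_\varphi$ be the rotation by the angle $\varphi$ in the $(\sigma_1,\sigma_2)$-plane, and let $\partial_\varphi$ be its generator.

\begin{lemma}\label{exist}
\begin{enumerate}
\item[(1)] If $\ell>N-1$, the profile $\omega_e$ exists and is unique.
\item[(2)] If $\ell>2N$, there is a non-constant profile with $\omega(-\sigma)=\omega(\sigma)$.
\item[(3)] If $\ell>N-1+s^2$, the equation $s^2\partial_\varphi^2\phi+\Delta_S\phi+\ell\phi=g(\phi)$ has a solution $\phi\not\equiv0$ with $\phi\circ Q_\pi=-\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We minimize the coercive functional $E(\phi)+\frac{s^2}2\|\partial_\varphi\phi\|^2$, with $s=0$ in (1) and (2), over a subspace of $H^1(S)\cap L^{q+1}(S)$. In (1) we impose $\phi\circ R_e=-\phi$. In (2) we require $\phi$ to be odd in $\sigma_1$ and $\phi(-\sigma)=\phi(\sigma)$. In (3) we impose $\phi\circ Q_\pi=-\phi$. Small multiples of $e\cdot\sigma$, $\sigma_1\sigma_2$ and $\sigma_1$, respectively, show that the minimum is negative. Truncation at $\pm L$ gives a bounded minimizer, which solves the equation by symmetry.

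In (1) we can take the minimizer non-negative on $S_e$, hence positive there. Uniqueness is classical (cf.\ \cite{BO}). Indeed, given two such profiles, Hopf's lemma yields a largest $c\in(0,1]$ with $c\omega_1\le\omega_2$ on $S_e$. If $c<1$, then $c\omega_1$ is a strict sub-solution, and the strong maximum principle and Hopf's lemma allow us to increase $c$. So $\omega_1\le\omega_2$, and likewise $\omega_2\le\omega_1$.
\end{proof}

By Lemma~\ref{apr} and the strong maximum principle, every profile other than $0$ and $\pm L$ changes sign.

\begin{lemma}\label{unord}
If $\omega$ is a sign-changing profile, the first eigenvalue of $A_\omega$ is negative. If $\omega_1\ge\omega_2$ are sign-changing profiles, then $\omega_1=\omega_2$.
\end{lemma}

\begin{proof}
Some rotational derivative of $\omega$ is a non-zero element of $\ker A_\omega$ with mean zero. So $0$ is an eigenvalue, but not the first one.

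If $\omega_1\ne\omega_2$, then $\omega_1>\omega_2$. The set of $Q\in SO(N)$ with $\omega_1>\omega_2\circ Q$ is open. It is closed by the strong maximum principle, because the two functions have different means. Hence it is all of $SO(N)$, and $\min\omega_1>\max\omega_2$. This is impossible, as both functions change sign.
\end{proof}

For $q=3$ on $\mathbb S^3$ and $3<\ell<8$, the list in the next proposition is due to Caju, Gaspar, Guaraco and Matthiesen \cite{CGGM}.

\begin{proposition}\label{class}
If $N-1<\ell\le2N$, the profiles are $0$, $\pm L$ and $\omega_e$ with $e\in S$. In this range, $\omega_e$ is foliated Schwarz symmetric with axis $e$, and $A_{\omega_e}$ has exactly one negative eigenvalue. If $\ell\le2N$ or $N=2$, every non-zero profile is non-degenerate.
\end{proposition}

\begin{proof}
{\bf Step 1.} {\em The list.} Let $N-1<\ell\le2N$ and let $\omega$ change sign. By Lemma~\ref{refl}(2) and the strong maximum principle, each $\omega-\omega\circ R_n$ vanishes identically or has a strict sign on $S_n$. So $\omega$ is foliated Schwarz symmetric with some axis $e$. The difference of the profiles $\omega(\sigma)$ and $-\omega(-\sigma)$ is even, so it does not change sign, again by Lemma~\ref{refl}(2). By Lemma~\ref{unord} it vanishes. Thus $\omega$ is an odd non-decreasing function of $\sigma\cdot e$, and therefore $\omega=\omega_e$.

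\smallskip
{\bf Step 2.} {\em The spectrum.} If $\ell>0$, then $A_{\pm L}=-\Delta_S+(q-1)\ell$ is positive. By Lemma~\ref{rad}, it remains to consider a sign-changing profile $\omega$ with $\ell>N-1$. Let $\nu_1\le\nu_2\le\dots$ denote eigenvalues repeated according to multiplicity, and put $A'=-\Delta_S-\ell+|\omega|^{q-1}$. Then $A'\omega=0$. By the min-max principle and unique continuation,
\[
\nu_j(-\Delta_S-\ell)<\nu_j(A')<\nu_j(A_\omega)\quad\text{for all }j.
\]
If $\ell\le2N$, this gives $\nu_{N+2}(A')>0$. As $0$ is an eigenvalue of $A'$, we get $\nu_{N+1}(A')\ge0$, and so $\nu_{N+1}(A_\omega)>0$. On the other hand, $\nu_1(A_\omega)<0$, and the orbit of $\omega=\omega_e$ has dimension $N-1$. This accounts for all the non-positive eigenvalues.

Let $N=2$ and let $\ell$ be arbitrary. The phase portrait of \eqref{prof} shows that $\omega$ and $\omega'$ have the same number $2k$ of zeros. By periodic Sturm--Liouville theory, an eigenfunction with $2k$ zeros belongs to $\nu_{2k}$ or $\nu_{2k+1}$, and $\nu_{2k-1}<\nu_{2k}$. Hence $\nu_{2k+1}(A_\omega)>\nu_{2k+1}(A')\ge0$. Since $A_\omega\omega'=0$, the eigenvalue $\nu_{2k}(A_\omega)$ is zero and simple.
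\end{proof}

\section{Asymptotic behavior near zero and at infinity}\label{s4}

We use the following form of the \L ojasiewicz--Simon inequality \cite[Theorem 2]{FM}. Let $\mathcal B\subset\widetilde{\mathcal B}\subset\mathcal B^*$ be continuously embedded Banach spaces, such that the induced pairing satisfies $\langle\psi,\psi\rangle\ne0$ for $0\ne\psi\in\mathcal B$. Let $\mathcal E$ be a $C^2$ functional near $0\in\mathcal B$ whose gradient $\mathcal M$ is a real analytic map into $\widetilde{\mathcal B}$. Suppose that $\mathcal M(0)=0$ and that $\mathcal M'(0)$ is Fredholm of index zero. Then, for some $\vartheta\in[1/2,1)$,
\begin{equation}\label{LS}
|\mathcal E(\psi)-\mathcal E(0)|^\vartheta\le C\|\mathcal M(\psi)\|_{\widetilde{\mathcal B}}\quad\text{for all }\psi\text{ near }0\text{ in }\mathcal B.
\end{equation}

\begin{lemma}[Gradient inequalities]\label{loj}
If the profile $\omega$ is non-degenerate or regular, there is $\vartheta\in[1/2,1)$ such that
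\begin{equation}\label{L1}
|E(\phi)-E(\omega)|\le C\|E'(\phi)\|_\infty^{1/\vartheta}\quad\text{for all }\phi\text{ near }\omega\text{ in }C^2(S).
\end{equation}
In the non-degenerate case we can take $\vartheta=1/2$. Moreover, for every $\ell$ there is $\delta_0>0$ such that
\begin{equation}\label{L2}
-E(\phi)\le C\|E'(\phi)\|_\infty^2\quad\text{for all }\phi\in C^2(S)\text{ with }\|\phi\|_\infty\le\delta_0.
\end{equation}
In particular, every non-zero profile has $\|\omega\|_\infty>\delta_0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} {\em Proof of \eqref{L2}.} The operator $A_0=-\Delta_S-\ell$ has finitely many negative eigenvalues. Therefore
\[
-\langle A_0\phi,\phi\rangle\le C\|A_0\phi\|^2\le2C\|E'(\phi)\|^2+2C\|\phi\|_\infty^{q-1}\int_S|\phi|^{q+1}.
\]
For small $\delta_0$, the last term is absorbed by the last term of $E$. The statement on profiles follows from \eqref{Eom}.

\smallskip
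{\bf Step 2.} {\em Non-degenerate profiles.} Let $\widetilde\omega$ be a point of the orbit of $\omega$ nearest to $\phi$ in $L^2(S)$. Then $\psi=\phi-\widetilde\omega$ is orthogonal to $\ker A_{\widetilde\omega}$, and $\|\psi\|_\infty\to0$ as $\phi\to\omega$. Since $\|E'(\phi)-A_{\widetilde\omega}\psi\|=o(\|\psi\|)$, we get $\|\psi\|_{H^1}\le C\|E'(\phi)\|$. Also $|E(\phi)-E(\widetilde\omega)|\le C\|\psi\|_{H^1}^2$. This proves \eqref{L1} with $\vartheta=1/2$.

\smallskip
{\bf Step 3.} {\em Regular profiles.} Approximating $\omega$ and $-\nabla\omega$, we find a smooth function $\chi$ and a smooth tangent field $X$ with
\[
\Lambda_0:=\chi\omega-X\cdot\nabla\omega>0\quad\text{on }S.
\]
Let $F(\sigma,s)=(\sigma+sX(\sigma))/|\sigma+sX(\sigma)|$. If $\psi$ is small in $C^1(S)$, then $F_\psi(\sigma):=F(\sigma,\psi(\sigma))$ is a diffeomorphism of $S$. We define $\phi_\psi$ by
\[
\phi_\psi\circ F_\psi=(1+\chi\psi)\,\omega .
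\]
Every $\phi$ close to $\omega$ in $C^2$ equals $\phi_\psi$ for some $\psi$ small in $C^2$. To see this, apply the implicit function theorem to the scalar equation $\phi(F(\sigma,s))-(1+\chi(\sigma)s)\omega(\sigma)=0$. Its $s$-derivative at $\phi=\omega$, $s=0$ is $-\Lambda_0$.

A change of variables gives $E(\phi_\psi)=\mathcal E(\psi)$, where
\[
\mathcal E(\psi):=\int_S\Big[\frac12\big|(dF_\psi)^{-T}\nabla\big((1+\chi\psi)\omega\big)\big|^2-\frac\ell2(1+\chi\psi)^2\omega^2+\frac{(1+\chi\psi)^{q+1}}{q+1}|\omega|^{q+1}\Big]\det dF_\psi .
\]
The non-analytic factor $|\omega|^{q+1}$ is now a fixed coefficient. In local coordinates the integrand is a function of $(\sigma,\psi,\nabla\psi)$. It is holomorphic in $(\psi,\nabla\psi)$ in a fixed complex neighborhood of zero, and it is of class $C^1$ in all its variables there. Fix $p>N$, so that $W^{2,p}(S)\subset C^1(S)$. The Euler--Lagrange operator $\mathcal M$ of $\mathcal E$ is affine in $\nabla^2\psi$, with coefficients continuous in $\sigma$ and holomorphic in $(\psi,\nabla\psi)$. Hence it is analytic from a neighborhood of $0$ in $W^{2,p}(S)$ into $L^p(S)$.

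For $\psi\in C^2$, the chain rule gives
\[
\mathcal M(\psi)=\Lambda_\psi\,(\det dF_\psi)\,E'(\phi_\psi)\circ F_\psi,\qquad\Lambda_\psi:=\chi\omega-(\nabla\phi_\psi\circ F_\psi)\cdot\partial_sF(\cdot,\psi).
\]
Thus $\mathcal M(0)=0$ and $\mathcal M'(0)\psi=\Lambda_0A_\omega(\Lambda_0\psi)$. This operator is Fredholm of index zero, because $\Lambda_0$ is positive and of class $C^2$. Since $\|\mathcal M(\psi)\|_{L^p}\le C\|E'(\phi_\psi)\|_\infty$, inequality \eqref{LS} yields \eqref{L1}.
\end{proof}

\begin{proposition}\label{conv}
Let $a\ne0$, let $v$ solve \eqref{cyl} on $(-\infty,T)\times S$, and let $\omega$ be a limit profile at $-\infty$. If $\omega$ is regular or non-degenerate, then $v(t)\to\omega$ in $C^2(S)$. If $\omega$ is non-degenerate, or if $\omega=0$ and $a>0$, then
\begin{equation}\label{exp}
\|v(t)-\omega\|_\infty=O(e^{\delta t})\quad\text{as }t\to-\infty,\text{ for some }\delta>0.
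\end{equation}
\end{proposition}

\begin{proof}
We keep the notation $h$, $d$ from the proof of Lemma~\ref{lim}. By compactness there is $\varepsilon>0$ such that Lemma~\ref{loj} applies to $\phi=v(t)$ whenever $t\le T-4$ and $\|v(t)-\omega\|_\infty\le\varepsilon$. By \eqref{H},
\[
2ah(t)=\tfrac12\|v_t\|^2+E(\omega)-E(v(t)).
\]
At such times, \eqref{d} and \eqref{L1} give $h(t)\le Cd(t)^{1/\vartheta}$. If $\omega=0$ and $a>0$, the one-sided bound \eqref{L2} gives the same estimate with $\vartheta=1/2$. As $h(t+1)\le h(t)+d(t)^2$, we obtain
\begin{equation}\label{hd}
h(t+1)^\vartheta\le Cd(t).
\end{equation}
By \eqref{d}, \eqref{hd} and the concavity of $s^{1-\vartheta}$,
\[
\|v_t(t)\|_\infty\le Cd(t)\le C_1\big(h(t+1)^{1-\vartheta}-h(t-1)^{1-\vartheta}\big).
\]
The integral of the right-hand side over $(-\infty,t_0)$ is at most $2C_1h(t_0+1)^{1-\vartheta}$. Choose $t_0$ so that the sum of this number and $\|v(t_0)-\omega\|_\infty$ is less than $\varepsilon$. By continuity, $\|v(t)-\omega\|_\infty<\varepsilon$ for all $t\le t_0$. So $\|v_t\|_\infty$ is integrable near $-\infty$, and $v(t)\to\omega$.

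If $\vartheta=1/2$, then \eqref{hd} gives $h(t-1)\le c\,h(t+1)$ with $c<1$. Thus $h$ decays exponentially, and \eqref{exp} follows from \eqref{d}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(1)]
The first claim follows from Lemma~\ref{lim}(1) and Proposition~\ref{conv}. Proposition~\ref{class} covers the cases $\ell\le2N$ and $N=2$. A non-zero axially symmetric profile is regular, by uniqueness for the ordinary differential equation in the polar angle (which holds at the poles too).
\end{proof}

The behavior at infinity will be read off from the following lemma.

\begin{lemma}\label{infty}
Let $a>0$, and let $v_2<v_1$ be entire solutions. Then $v_1\to L$ or $v_2\to-L$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lim}(1) and the ordering, neither solution has $L$ or $-L$ as a limit profile at $+\infty$. By Lemma~\ref{lim}(2), a positive entire solution tends to $L$ there, and a negative one tends to $-L$. So neither $v_i$ is the zero solution. Using Lemma~\ref{lim}(2) again, we see that all their limit profiles at $+\infty$ change sign. Lemma~\ref{unord} then implies that $w=v_1-v_2\to0$.

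Choose $t_k\to\infty$ with $\|w(t)\|_\infty\le\|w(t_k)\|_\infty$ for all $t\ge t_k$, and with $v_1(t_k)\to\omega$. By Harnack's inequality, a subsequence of $w(t_k+\cdot)/\|w(t_k)\|_\infty$ converges to a positive solution of $W_{tt}-2aW_t=A_\omega W$ that is bounded for $t\ge0$. Let $\phi>0$ be the first eigenfunction of $A_\omega$, with eigenvalue $\kappa<0$. Then $y=\langle W,\phi\rangle$ is positive, bounded for $t\ge0$, and solves $y''-2ay'-\kappa y=0$. This is impossible, since both characteristic roots have positive real part.
\end{proof}

\section{Proof of Theorem~\ref{T3} and Theorem~\ref{T5}(2)}\label{s5}

Throughout this section $a>0$. We study the difference $w=v_1-v_2$ of two entire solutions in two settings:
\begin{enumerate}
\item[$(\mathcal F)$] $\lambda\le\lambda_H$, $D=S$ and $\mathcal X=L^2(S)$;
\item[$(\mathcal O)$] $\lambda\le N^2/4$, $v_2=v_1\circ R_n$, $D=S_n$ and $\mathcal X=\{\phi\in L^2(S):\phi\circ R_n=-\phi\}$.
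\end{enumerate}
The first Dirichlet eigenvalue of $S_n$ is $N-1$, and $\lambda_H+N-1=N^2/4$. So in both settings
\begin{equation}\label{hardy}
\int_D\big(|\nabla\phi|^2+(a^2-\ell)\phi^2\big)\ge0\quad\text{for all }\phi\in H^1_0(D).
\end{equation}
The function $z:=e^{-at}w=r^{(N-2)/2}(u_1-u_2)$ takes values in $\mathcal X$, and by \eqref{diff}
\begin{equation}\label{z}
z_{tt}=(-\Delta_S+a^2-\ell+V)z.
\end{equation}

\subsection{The difference of two solutions}

\begin{lemma}[Comparison]\label{comp}
In $(\mathcal F)$ and $(\mathcal O)$, each of the functions $X_\pm(t)=\int_D(z^\pm)^2$ either vanishes identically or tends to infinity as $t\to-\infty$.
\end{lemma}

\begin{proof}
These functions are locally $C^{1,1}$. By \eqref{z} and \eqref{hardy},
\[
X_\pm''\ge2\int_D\big(|\nabla z^\pm|^2+(a^2-\ell+V)(z^\pm)^2\big)\ge0\quad\text{almost everywhere}.
\]
So they are convex and non-negative. They tend to zero at $+\infty$, since $w$ is bounded and $a>0$. The claim follows.
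\end{proof}

Let $V_0\ge0$ be continuous on $S$, and invariant under $R_n$ in setting $(\mathcal O)$. Put $A=-\Delta_S-\ell+V_0$. By \eqref{hardy}, the space $\mathcal X$ has an orthonormal basis $(Z_j)$ with $(A+a^2)Z_j=\beta_j^2Z_j$ and $0\le\beta_j\to\infty$. For $\eta\in\R$, let $\mathcal B_\eta$ be the space of functions $f$ on $\R\times S$ with $f(t)\in\mathcal X$ and with finite norm $\|e^{\eta t}f\|_{L^\infty}$. We write
\[
\rho_\beta(t):=e^{-\beta t}\quad\text{for }\beta>0,\qquad\rho_0(t):=-t.
\]

\begin{lemma}\label{green}
If $|\eta|\ne\beta_j$ for all $j$, there is a bounded linear operator $G_\eta$ on $\mathcal B_\eta$ such that $\zeta=G_\eta f$ solves $\zeta_{tt}-(A+a^2)\zeta=f$.
\end{lemma}

\begin{proof}
If $\beta_j>|\eta|$, let $\Gamma_j(t)=-e^{-\beta_j|t|}/(2\beta_j)$. If $\beta_j<|\eta|$, let $\Gamma_j(t)=\sinh(\beta_j|t|)/\beta_j$ for $\eta t<0$ (read $|t|$ if $\beta_j=0$), and $\Gamma_j(t)=0$ otherwise. Each $\Gamma_j$ is a fundamental solution of $y''-\beta_j^2y$. Moreover, $e^{\eta t}|\Gamma_j(t)|\le Ce^{-\varepsilon|t|}$ with $C,\varepsilon>0$ independent of $j$. Hence $\zeta=\sum_j(\Gamma_j*\langle f,Z_j\rangle)Z_j$ solves the equation in distributions, and Minkowski's inequality gives $\sup_te^{\eta t}\|\zeta(t)\|\le C\|f\|_{\mathcal B_\eta}$. Local elliptic estimates turn this into a bound in $\mathcal B_\eta$.
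\end{proof}

\begin{proposition}[Leading term]\label{lead}
Assume $(\mathcal F)$ or $(\mathcal O)$, with $w\not\equiv0$. Suppose that $v_1$ and $v_2$ satisfy \eqref{exp} with profiles $\omega_1$ and $\omega_2$, and let $V_0=\lim_{t\to-\infty}V(t)$. Then there are $\beta\in[0,a]$ and $Y\in\mathcal X\setminus\{0\}$ such that $AY=(\beta^2-a^2)Y$ and
\[
z(t)/\rho_\beta(t)\to Y\quad\text{in }C^1(S)\text{ as }t\to-\infty .
\]
If $\beta=a$, then $Y=\omega_1-\omega_2$. If $Y\ge0$ on $D$, then $w>0$ on $\R\times D$.
\end{proposition}

\begin{proof}
Since $g'$ is locally H\"older continuous, $\|V(t)-V_0\|_\infty=O(e^{\delta t})$ for some $\delta>0$. Let $\beta$ be the infimum of all $s$ such that $\|z(t)\|=O(e^{-st})$ as $t\to-\infty$. Then $\beta\le a$ because $w$ is bounded, and $\beta\ge0$ by Lemma~\ref{comp}. Local estimates give $\|z(t)\|_\infty=O(e^{-st})$ for all $s>\beta$.

Choose $\eta\in(\beta-\delta,\beta)$ as in Lemma~\ref{green}. Then $f=\mathbf 1_{\{t<0\}}(V-V_0)z$ belongs to $\mathcal B_\eta$. For $t<0$, the function $z-G_\eta f$ solves the homogeneous equation, so its $j$th coefficient is $c_j\rho_{\beta_j}(t)+d_je^{\beta_jt}$. The growth bound forces $c_j=0$ when $\beta_j>\beta$. Evaluation at $t=0$ then shows that $\sum d_j^2<\infty$. Hence
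\[
z(t)=\sum_{\beta_j\le\beta}c_j\rho_{\beta_j}(t)Z_j+O(1+e^{-\eta t})\quad\text{in }L^2(S).
\]
Put $Y=\sum_{\beta_j=\beta}c_jZ_j$. If $\beta>0$, then $Y\ne0$ by the definition of $\beta$. If $\beta=0$, the remainder is bounded, and $Y\ne0$ by Lemma~\ref{comp}. In both cases $z/\rho_\beta\to Y$ in $L^2(S)$. Local estimates for \eqref{z} bound $z(t)/\rho_\beta(t)$ in $C^{1,\alpha}(S)$, so the convergence holds in $C^1(S)$. If $\beta=a$, then $z/\rho_\beta=w\to\omega_1-\omega_2$.

Let $Y\ge0$ on $D$. Then $Y>0$ in $D$, and in setting $(\mathcal O)$ its normal derivative does not vanish on $\partial D$. So $z(t)>0$ in $D$ for $t$ near $-\infty$. Lemma~\ref{comp} gives $X_-\equiv0$, and the strong maximum principle gives $w>0$ on $\R\times D$.
\end{proof}

\subsection{From local to global solutions}

\begin{proof}[Proof of Theorem~\ref{T5}(2)]
Denote the left-hand side of \eqref{eq} by $\mathcal P(u)$. Let $\widehat u=\chi u$, where $\chi$ is a smooth cut-off function supported in the ball and equal to $1$ near zero. Then $\mathcal P(\widehat u)$ is continuous, with compact support in $\R^N\setminus\{0\}$. Since $r^{-p_-}$ is annihilated by $\Delta+\lambda|x|^{-2}$,
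\[
\mathcal P(\widehat u\pm Mr^{-p_-})=\mathcal P(\widehat u)+r^\theta\big(g(\widehat u\pm Mr^{-p_-})-g(\widehat u)\big).
\]
For large $M$, therefore, $\widehat u-Mr^{-p_-}$ is a sub-solution and $\widehat u+Mr^{-p_-}$ is a super-solution. On each annulus $\{1/k<|x|<k\}$ there is a solution between them. A subsequence of these converges to some $\widetilde u\in\cS$ with $|\widetilde u-\widehat u|\le Mr^{-p_-}$.

If two elements of $\cS$ differ by $O(r^{-p_-})$ near zero, the corresponding $z$ is bounded near $-\infty$, because $p_-\le(N-2)/2$. They coincide by Lemma~\ref{comp}.
\end{proof}

\begin{lemma}\label{real}
In the setting of Theorem~\ref{T3}, let $u\in\cS(\omega)$ and $Y\in\mathcal H_j$. Then there is $\widetilde u\in\cS(\omega)$ with $\widetilde u-u=\Phi_j(r)(Y+o(1))$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $\beta=\sqrt{a^2+\kappa_j}<a$, and let $v$ correspond to $u$. The function $v+e^{at}z$ solves \eqref{cyl} if and only if
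\[
z_{tt}-(A_\omega+a^2)z=\mathcal N(z):=e^{-at}\big(g(v+e^{at}z)-g(v)\big)-g'(\omega)z.
\]
Both $v-\omega$ and $e^{at}\rho_\beta$ decay exponentially at $-\infty$. Hence, for some $\delta>0$,
\[
|\mathcal N(z_1)-\mathcal N(z_2)|\le Ce^{\delta t}|z_1-z_2|\quad\text{if }t\le-1\text{ and }|z_1|,|z_2|\le(\|Y\|_\infty+1)\rho_\beta(t).
\]
Also $\mathcal N(0)=0$. Choose $\eta\in(\beta-\delta,\beta)$ as in Lemma~\ref{green}, with $A=A_\omega$. Then $e^{-\eta t}\le\rho_\beta(t)$ for $t\le-1$, and $e^{(\eta+\delta)t}\rho_\beta(t)\to0$ as $t\to-\infty$. So, for $T$ sufficiently negative, the map
\[
\zeta\mapsto G_\eta\big(\mathbf 1_{\{t<T\}}\mathcal N(\rho_\beta Y+\zeta)\big)
\]
is a contraction of the closed unit ball of $\mathcal B_\eta$. Its fixed point gives a solution $v+e^{at}(\rho_\beta Y+\zeta)$ for $t<T$, with $\zeta=o(\rho_\beta)$. This is a solution in a punctured ball with the required expansion. Since $r^{-p_-}=o(\Phi_j)$, Theorem~\ref{T5}(2) provides a global one.
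\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Proposition~\ref{lead} with $\omega_1=\omega_2=\omega$ gives the following fact.
\begin{enumerate}
\item[$(*)$] Two distinct elements of $\cS(\omega)$ differ by $\Phi_j(r)(Y+o(1))$, for some $j$ and some $Y\in\mathcal H_j\setminus\{0\}$.
\end{enumerate}
Note that $\Phi_i=o(\Phi_j)$ near zero for $i<j$.

(1) For $u\in\cS(\omega)$ and $Y\in\mathcal H_j$, select a solution $T_j(u,Y)$ as in Lemma~\ref{real}, with $T_j(u,0)=u$. Given $P$, set
\[
u_{(K+1)}=r^{-\Theta}\omega,\qquad u_{(j)}=T_j(u_{(j+1)},Y_j)\quad(j=K,\dots,0),\qquad u^P=u_{(0)}.
\]
Then $u^P-u_{(j+1)}=\Phi_j(Y_j+o(1))$, and $u_{(j+1)}$ depends only on the $Y_i$ with $i>j$. This proves \eqref{par} and injectivity.

Now let $u\in\cS(\omega)$. By $(*)$, we have $u-u_{(K+1)}=\Phi_K(Y_K+o(1))$ for some $Y_K\in\mathcal H_K$, possibly zero. With this choice, $u-u_{(K)}=o(\Phi_K)$, and $(*)$ determines $Y_{K-1}$ in the same way. Continuing, we reach $u-u_{(0)}=o(\Phi_0)$. So $u=u^P$ by $(*)$.

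(2) Monotonicity follows from \eqref{par} and the last part of Proposition~\ref{lead}. Two exceptional values of $\gamma$ would contradict Lemma~\ref{infty}.

(3) This follows from Propositions~\ref{conv} and \ref{class}, since $\pm L$ are non-degenerate. \qed

\section{Proof of Theorem~\ref{T4}}\label{s6}

(1) Here $a>0$, since $0<\ell\le a^2$. For $\omega=0$, the space $\mathcal H_j$ consists of the spherical harmonics of degree $j$. Moreover, $\Phi_0=\Phi_\lambda^+$, and $\Phi_j=r^{-p_j}$ for $j\ge1$. By Theorem~\ref{T3}, $u_\gamma:=u^{(\gamma,0,\dots,0)}$ is the only solution with $u/\Phi_\lambda^+\to\gamma$ at zero. So it is radial and $u_{-\gamma}=-u_\gamma$. For $\gamma>0$ it is positive, and $u_\gamma/U_0\to1$ at infinity by Lemma~\ref{infty}.

If $\ell\le N-1$, all profiles are constant, and $K=0$ for $\omega=0$. Thus Theorem~\ref{T3} gives $\cS=\{\pm U_0\}\cup\{u_\gamma:\gamma\in\R\}$.

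If $\ell>N-1$, then $p_1<\Theta$, and the hypothesis makes all limit profiles of $u$ at zero non-negative. Hence $u=U_0$ by Lemma~\ref{lim}, or else $u\in\cS(0)$ by Proposition~\ref{conv}. In the second case, $u=\Phi_j(Y+o(1))$ with $0\ne Y\in\mathcal H_j$, by $(*)$. If $j\ge1$, then $Y$ takes negative values, contrary to the hypothesis. So $u=u_\gamma$ with $\gamma\ne0$. For sharpness, take $P=(0,b\cdot\sigma,0,\dots,0)$ with $b\ne0$. Then $u^P$ changes sign, and $\liminf_{|x|\to0}|x|^{p_1}u^P=-|b|$.

\smallskip
(2) Fix $k>0$ with $k^2<\lambda-\lambda_H=\ell-a^2$. Let $\psi(t)=e^{at}\cos kt$ on $J=[-\frac\pi{2k},\frac\pi{2k}]$, so that $\psi''-2a\psi'=-(a^2+k^2)\psi$. For $\tau$ near $-\infty$ we have $v>0$ on $(\tau+J)\times S$. Let $\varepsilon>0$ be the largest number with $\varepsilon\psi(t-\tau)\le v$ there. Equality holds at an interior point, where
\[
0\le(\partial_t^2-2a\partial_t+\Delta_S)\big(v-\varepsilon\psi(\cdot-\tau)\big)=v^q-(\ell-a^2-k^2)v.
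\]
So $\varepsilon\max\psi\ge(\ell-a^2-k^2)^{1/(q-1)}$. Since $v(\tau,\cdot)\ge\varepsilon$, the function $v$ is bounded away from zero near $-\infty$. Applying Lemma~\ref{apr} to limits of translates, we get $v\to L$ at $-\infty$. If $a>0$, then $v\equiv L$ by Lemma~\ref{lim}(2).

Let $a=0$. The strong maximum principle gives $v>-L$, and $v>0$ for large $|t|$. Hence $\inf v>-L$. Take $M\in(0,L)$ with $-M<\inf v$. The solution of $y''+\ell y=g(y)$ with $y(0)=M$ and $y'(0)=0$ is periodic, and $y(\pm T)=-M$ for some $T>0$. Consider the set of $\tau$ such that $y(t-\tau)<v$ on $[\tau-T,\tau+T]\times S$. It is open, and it is non-empty because $v\to L$ at $-\infty$. It is closed by the strong maximum principle, since contact cannot occur at $t=\tau\pm T$. Thus $v>M$ everywhere. Letting $M\to L$ gives $v\equiv L$. \qed

\section{Proof of Theorem~\ref{T1} and Theorem~\ref{T2}}\label{s7}

By the Kelvin transform, we may assume $a\ge0$.

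\subsection{Proof of Theorem~\ref{T2}(1)}\label{radial}
In view of Lemma~\ref{rad}, it suffices to find the solutions of $y''-2ay'+\ell y=g(y)$ on $\R$ with $|y|\le L$. We do this for every $\ell>0$. Let $G(y)=\ell y^2/2-|y|^{q+1}/(q+1)$.

If $a=0$, then $y'^2/2+G(y)$ is constant. The bounded orbits are the three equilibria, the periodic orbits around $0$, and the two orbits joining $L$ and $-L$.

If $a>0$, Lemma~\ref{lim} shows that a non-constant solution goes from $0$ to $L$ or to $-L$. The point $(L,0)$ is a saddle, and exactly one branch of its stable manifold approaches it from $y<L$. Along this branch $y'^2/2+G(y)$ increases to $G(L)$, so the branch is global and has $|y|<L$. Thus there is exactly one non-constant solution, up to sign and translation. If $\lambda\le\lambda_H$, it corresponds to the positive solution $u_\gamma$ with $\gamma=1$ from Section~\ref{s6}. If $\lambda>\lambda_H$, it has zeros accumulating at $-\infty$ by Theorem~\ref{T4}(2), and they are simple. \qed

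\subsection{Proof of Theorem~\ref{T1}}
The bound $|u|\le U_0$ and part (1) follow from Lemma~\ref{apr}, since $U_0\in\cS$. Part (3) follows from Lemmas~\ref{rad} and \ref{exist}(1). In (2), sufficiency follows from (1) and Theorem~\ref{T2}(1). For necessity, $r^{-\Theta}\omega_e$ changes sign if $\ell>N-1$, and Section~\ref{radial} gives a sign-changing radial solution if $\lambda>\lambda_H$. We prove (4) in three steps.

\smallskip
{\bf Step 1.} {\em Symmetry for $\ell\le2N$ and $\lambda\le N^2/4$.} By (3), we may assume $\ell>N-1$. As $\lambda\le N^2/4$ means $\ell\le a^2+N-1$, we then have $a>0$. By Propositions~\ref{class} and \ref{conv}, every entire solution $v$ satisfies \eqref{exp} for some profile $\omega$.

Let $w=v-v\circ R_n\not\equiv0$, and apply Proposition~\ref{lead} in setting $(\mathcal O)$. The leading term $Y$ solves
\[
-\Delta_SY-\ell Y+(V_0+a^2-\beta^2)Y=0 .
\]
The last coefficient is positive wherever $Y\ne0$. This is clear if $\beta<a$. If $\beta=a$, it follows from \eqref{diff}, because then $Y=\omega-\omega\circ R_n$. By Lemma~\ref{refl}(2), $Y$ does not change sign in $S_n$. So $w$ has a strict sign on $\R\times S_n$, by Proposition~\ref{lead}. Now Lemma~\ref{refl}(1) applies.

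\smallskip
{\bf Step 2.} {\em Failure for $\ell>2N$, and for $\lambda>N^2/4$ with $a=0$.} A foliated Schwarz symmetric function on $S$ with $\omega(-\sigma)=\omega(\sigma)$ is constant. So Lemma~\ref{exist}(2) settles the first case.

In the second case $\ell>N-1$. Take a small $s>0$ and $\phi$ as in Lemma~\ref{exist}(3). Then $v(t,\sigma)=\phi(Q_{st}\sigma)$ is an entire solution. Suppose it is foliated Schwarz symmetric with axis $e$. Then $\phi$ is foliated Schwarz symmetric with axis $Q_\varphi e$, for every $\varphi$. Since $\phi$ is not constant, $\int_S\phi(\sigma)\sigma\,d\sigma$ is a positive multiple of each $Q_\varphi e$. Hence $Q_\varphi e=e$ for all $\varphi$, and so $\phi\circ Q_\pi=\phi$. This contradicts $\phi\circ Q_\pi=-\phi\not\equiv0$.

\smallskip
{\bf Step 3.} {\em Failure for $\lambda>N^2/4$ with $a>0$.} We construct a non-zero entire solution that is odd in $\sigma$ and tends to $0$ at $-\infty$. We use Kajikiya's form of Clark's theorem \cite[Theorem 1]{K}. Let $I$ be an even $C^1$ functional on a Banach space, bounded below, with $I(0)=0$ and satisfying the Palais--Smale condition. If for each $k$ it is negative on some sphere centered at $0$ in a $k$-dimensional subspace, then it has non-zero critical points converging to $0$.

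Let $d\mu=e^{-2at}dt\,d\sigma$ on $(0,\infty)\times S$. This measure is finite. Consider the functions with $v(t,-\sigma)=-v(t,\sigma)$ and $v(0,\cdot)=0$, with the norm $\|\nabla_{t,\sigma}v\|_{L^2(\mu)}+\|v\|_{L^{q+1}(\mu)}$. On this space let
\[
I(v)=\int\Big(\frac{|\nabla_{t,\sigma}v|^2}2-\frac{\ell v^2}2+\frac{|v|^{q+1}}{q+1}\Big)d\mu .
\]
By H\"older's inequality, $I$ is coercive and bounded below. The space embeds compactly in $L^2(\mu)$, by Rellich's theorem together with H\"older's inequality for large $t$. The Palais--Smale condition follows from this and from $(g(s)-g(s'))(s-s')\ge c|s-s'|^{q+1}$. For $v=e^{at}\chi(t)\sigma_1$ with $\chi\in C_c^\infty(0,\infty)$, the quadratic part of $I$ is a positive multiple of
\[
\int_0^\infty\big(\chi'^2-(\lambda-N^2/4)\chi^2\big)\,dt.
\]
This form is negative definite on subspaces of every dimension. We thus obtain critical points $v_k\ne0$ with $v_k\to0$.

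Testing with $(v_k-L)^+-(-v_k-L)^+$ gives $|v_k|\le L$. By symmetry, $v_k$ solves \eqref{cyl} for $t>0$. By elliptic estimates up to the boundary, $v_k\to0$ uniformly on bounded sets. For each $k$, the function $H$ in \eqref{H} has $H(0)\ge0$, is non-decreasing, and is not constant. Hence the limit profiles of $v_k$ at $+\infty$ have $E<0$, and their sup norm exceeds the number $\delta_0$ of Lemma~\ref{loj}. Let $t_k$ be the first time at which $\|v_k(t)\|_\infty=\delta_0$. Then $t_k\to\infty$. A subsequence of $v_k(t_k+\cdot)$ converges to an entire solution $v$ that is odd in $\sigma$, with $\|v(0)\|_\infty=\delta_0$ and $\|v(t)\|_\infty\le\delta_0$ for $t\le0$. By Lemmas~\ref{lim} and \ref{loj}, $v\to0$ at $-\infty$.

Suppose $v$ is foliated Schwarz symmetric with axis $e$. Being odd, it is non-negative on $\R\times S_e$, and hence positive there. Then $y(t)=e^{-at}\langle v(t),e\cdot\sigma\rangle$ is positive and satisfies
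\[
y''\le\big(N^2/4-\lambda+\|v(t)\|_\infty^{q-1}\big)y.
\]
Near $-\infty$ the coefficient is below a negative constant. This contradicts Sturm's comparison theorem. \qed

\subsection{Proof of Theorem~\ref{T2}(2)}
Here $a>0$. By Proposition~\ref{class} and Theorem~\ref{T3}, the set $\cS$ is the disjoint union of $\cS(\pm L)=\{\pm U_0\}$, of $\cS(0)$, and of the sets $\cS(\omega_e)$. The only negative eigenvalue of $A_{\omega_e}$ is $\kappa_*$. So Theorem~\ref{T3}(1) gives $\cS(\omega_e)=\{W_{\gamma,e}:\gamma\in\R\}$, with the stated characterization.

For $\omega=0$ we have $K=1$ and $P=(c,b\cdot\sigma)$, with $c\in\R$ and $b\in\R^N$. By \eqref{par}, $r^{p_1}u^P\to b\cdot\sigma$. The solution $-u^P(-x)$ lies in $\cS(0)$ and has the same $b$. So \eqref{par} gives
\[
u^P(x)+u^P(-x)=\Phi_\lambda^+\big(2\gamma(c,b)+o(1)\big),\qquad\text{with }\gamma(c,b)=\gamma(0,b)+c.
\]
We can therefore use $(\gamma,b)$ as parameters. This proves the existence and uniqueness of $u_{\gamma,b}$. By uniqueness, $u_{0,b}(-x)=-u_{0,b}(x)$.

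Both families increase strictly with $\gamma$. Their members with $\gamma=0$ are odd, so they are not asymptotic to $\pm U_0$ at infinity. Lemma~\ref{infty} now gives the first and last rows of Table~\ref{tab}.

Finally, let $b\ne0$. By Theorem~\ref{T1}(4), $u_{0,b}$ is foliated Schwarz symmetric, and its behavior near zero shows that the axis is $b/|b|$. Its limit profiles at infinity are odd, are non-zero by Lemma~\ref{lim}(2), and have the same axis. Hence they all equal $\omega_{b/|b|}$. \qed

\section{Comments and remarks}\label{s8}

\begin{remark}
The case $a=0$ is a true exception in Theorems~\ref{T4} and \ref{T5}. For $\ell>0$, the periodic solutions of Section~\ref{radial} show that $r^\Theta u$ need not converge. The heteroclinic ones show that positivity near zero alone does not force $u=U_0$.
\end{remark}

\begin{remark}
Theorems~\ref{T1} and \ref{T4} cover all parameters (up to the Kelvin transform), but we do not obtain a list of $\cS$ for all of them. For $N\ge3$ and $\lambda>\lambda^*+2N$, such a list would include all solutions of \eqref{prof}. When $q=3$, this is the Allen--Cahn equation on the sphere with parameter $\varepsilon=\ell^{-1/2}$, for which we know of no classification with $\varepsilon$ small. Theorem~\ref{T3} takes the profiles as given, and it omits solutions that approach degenerate sign-changing profiles more slowly than any power of $r$. For $\lambda>\max\{\lambda_H,\lambda^*+N-1\}$, inequality \eqref{hardy} fails on $S$, and we have no uniqueness result for non-radial connecting solutions.
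\end{remark}

\begin{remark}
We do not know whether $r^\Theta u(r\,\cdot)$ converges for every solution and every $q>1$ when $a\ne0$. By Theorem~\ref{T5}, a counterexample would need $N\ge3$ and $\lambda>\lambda^*+2N$. Each of its limit profiles would have to be degenerate and to vanish somewhere together with its gradient.
\end{remark}

\end{document}
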